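\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ee}{\varepsilon}
\newcommand{\inv}{\langle -1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}

\title[Formulas for polynomials in free random variables]{The free anticommutator has no formula in one variable}
\author{Claude}
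\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distributions of the sum, the product and the commutator of two free random variables can be computed from the two Cauchy transforms by algebraic operations, substitutions and inversions of functions of one variable. We prove that this is impossible for the anticommutator, even if one may also differentiate and solve differential equations. We find all selfadjoint quadratic polynomials for which it is possible. For almost every polynomial of degree $d$, the number of variables needed in a formula is exponential in $d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulas for sums, products and commutators.}
Let $a,b$ be freely independent selfadjoint random variables with distributions $\mu,\nu$, and write $G_\mu(z)=\int (z-t)^{-1}d\mu(t)$. Voiculescu \cite{Vo1986} showed that
\begin{equation}\label{eqn:11a}
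G_{a+b}^{\inv}(w)=G_\mu^{\inv}(w)+G_\nu^{\inv}(w)-1/w ,
\end{equation}
where $\inv$ denotes the inverse under composition. His $S$-transform \cite{Vo1987} does the same job for $ab$. For the commutator $c=i(ab-ba)$, let $R^E_\mu(w)=\sum_{n\geq1}\kappa_{2n}(\mu)w^n$ collect the even free cumulants of $\mu$. Nica and Speicher \cite[Corollary 1.4]{NiSp1998} proved that, when both variances are non-zero,
\begin{equation}\label{eqn:11b}
\sum_{n\geq 1}\varphi(c^n)z^n=
\left(\frac{2\,(R^E_\mu)^{\inv}(w/2)\,(R^E_\nu)^{\inv}(w/2)}{w(1+w/2)(1+w)^2}\right)^{\inv}(z^2).
\end{equation}
In all three cases one gets from $G_\mu$ and $G_\nu$ to the answer in finitely many steps, and every step produces a function of one variable.

\subsection{Is there such a formula for the anticommutator?}
The description of $ab+ba$ was left as an open problem in \cite{NiSp1998}, after Proposition 1.10 there. Several descriptions have been found since. Vasilchuk \cite{Va2003} gave a system of equations for the Cauchy transform. Fevrier, Mastnak, Nica and Szpojankowski \cite{FMNS2020} expressed the Boolean cumulants as sums over non-crossing partitions, and obtained a system of $2\times2$ matrix equations for the $\eta$-series. Perales \cite{Pe2021} expressed the free cumulants as sums over cacti. Arbitrary polynomials are handled by the matrix equations of Belinschi, Mai and Speicher \cite{BeMaSp2017} and of Lehner and Szpojankowski \cite{LeSz2023}.

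None of these answers has the form of (\ref{eqn:11a}) or (\ref{eqn:11b}). We prove that no answer of that form exists. For this we need a definition of ``formula'', and we make it a generous one.

\subsection{Formulas in $k$ variables.}
Fix a compact interval $I$ with $0$ in its interior. Let $\cM$ be the set of pairs $\fm=(\mu,\nu)$ of complex measures on $I$, each of mass $1$ and of total variation less than $2$. This is a convex open subset of a complex affine Banach space. For a noncommutative polynomial $P$, put
\[
H_P(z,\fm)=\sum_{n\geq0}\varphi\bigl(P(a,b)^n\bigr)z^{-n-1},
\]
where $a,b$ are free and have the moments of $\mu,\nu$. This is holomorphic in $(z,\fm)$ for large $|z|$. If $P$ is selfadjoint and $\mu,\nu$ are probability measures, it is the Cauchy transform of $P(a,b)$.

\begin{definition}\label{def:formula}
Let $\fm^0\in\cM$ be a pair of probability measures. A \emph{family in $r$ variables} is a germ of a holomorphic function $g(x,\fm)$ at a point $(x^0,\fm^0)$, with $x^0\in\bC^r$. The \emph{$k$-formulas} are the smallest class of families in at most $k$ variables which contains the coordinates $x_l$, contains every family that does not depend on $x$, and is closed under the following operations.
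\begin{itemize}
\item[(F1)] Passing from $g$ to $G_\mu(g)$ or $G_\nu(g)$, provided $g(x^0,\fm^0)\notin I$.
\item[(F2)] Forming $\Phi(g_1,\ldots,g_n)$, for any $n$ and any holomorphic germ $\Phi$.
\item[(F3)] Substituting $h_1,\ldots,h_r$ for the variables of $g$.
\item[(F4)] Taking a component of the inverse of a map $x\mapsto(g_1,\ldots,g_r)$ whose Jacobian at $(x^0,\fm^0)$ is invertible.
\item[(F5)] Taking a partial derivative in $x$.
\item[(F6)] In one variable, taking a component of any tuple of families $y$ which solves a system $y'=\Phi(y,g_1,\ldots,g_n)$.
\end{itemize}
The \emph{complexity} $\cx(P)$ is the least $k$ with the following property: there are arbitrarily large $z_0$ such that, for some pair $\fm^0$ of probability measures, the germ of $H_P$ at $(z_0,\fm^0)$ is a $k$-formula.
\end{definition}

\begin{remark}\label{rem:formula}
(1) A formula may use finitely many moments of $\mu,\nu$, or any other constants that depend holomorphically on them. It may use antiderivatives of functions of one variable, and any fixed special functions. By (F4), a $k$-formula may solve nondegenerate systems of $k-1$ equations with one parameter, as often as desired.

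(2) Complex measures are only a convenience. If a family vanishes at all pairs of probability measures near $\fm^0$, then it vanishes identically. Indeed, every $\fm$ lies in the complex affine span of a simplex of such pairs with a vertex at $\fm^0$.

(3) The formula need only be valid near one point and one pair of distributions. This makes lower bounds for $\cx$ stronger. The definition is modelled on Hilbert's thirteenth problem and on resolvent degree \cite{FaWo2018}.
\end{remark}

\subsection{The anticommutator, and other quadratic polynomials.}

\begin{theorem}\label{thm:A}
One has $\cx(ab+ba)=2$. In particular, the Cauchy transform of the free anticommutator is not given by any $1$-formula.
\end{theorem}

The usual formulas for free, Boolean and monotone convolutions, for convolution powers, for polynomial push-forwards and for the commutator use only (F1)--(F4) in one variable. Hence no combination of these formulas computes the anticommutator. Among quadratic polynomials, the commutator turns out to be the only solvable case which does not reduce to free addition.

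\begin{theorem}\label{thm:B}
A selfadjoint polynomial $P$ of degree at most $2$ has $\cx(P)=1$ if and only if it is of one of the forms
\[
f(a)+g(b),\qquad f(a+\tau b),\qquad \tau\, i(ab-ba)+\tau',
\]
with real polynomials $f,g$ and real numbers $\tau,\tau'$.
\end{theorem}

For instance, there is no $1$-formula for $(a+ib)^*(a+ib)$, or for $i(ab-ba)+b$.

\subsection{Polynomials of higher degree.}
The methods of \cite{BeMaSp2017,LeSz2023} replace a general polynomial by a matrix whose size is exponential in the degree. Exponential growth cannot be avoided.

\begin{theorem}\label{thm:C}
Let $d\geq2$.

(1) Every polynomial $P$ of degree at most $d$ has $\cx(P)\leq 2^{2d+1}$.

(2) Lebesgue almost every selfadjoint polynomial $P$ of degree at most $d$ has
\[
\cx(P)\geq\max\bigl(2,\ 2^{\lfloor d/4\rfloor}/12\bigr).
\]
\end{theorem}

\begin{remark}
Here is the idea behind the lower bounds. The equations for Boolean cumulants show that, to first order, $H_P(z)$ depends on $G_\mu$ and $G_\nu$ only through their values at finitely many points. Every formula has to evaluate the transforms at those of the points which move with $z$. The points also move when $\mu,\nu$ are perturbed, and a coupling matrix records how each point responds to a perturbation at another one. A part of a $k$-formula communicates with the rest through at most $k$ variables, so certain blocks of the coupling matrix must have rank at most $k$. We compute these blocks and find that their rank is larger.

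Bounding communication by the rank of a matrix of second derivatives is an idea used by Abelson \cite{Ab1980}. The way we cut a tree is the standard argument for the rank-width of Oum and Seymour \cite{OuSe2006}.
\end{remark}

\begin{remark}
Our theorems concern formulas that hold for all pairs in an open set. Special classes of distributions can have $1$-formulas: for symmetric $\mu,\nu$, the anticommutator is distributed like the commutator \cite[Proposition 1.10]{NiSp1998}. We do not close the gap between the two exponents in Theorem \ref{thm:C}, and we do not list the polynomials with $\cx(P)=1$ in degrees above $2$.
\end{remark}

\subsection{Organization of the paper.}
Section 2 recalls what we need about Boolean cumulants. Section 3 derives the equations for $H_P$ and differentiates them with respect to $\mu,\nu$. Section 4 proves the rank obstruction. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section 5, and Theorem \ref{thm:C} in Section 6.

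\section{Background and Notation}

\subsection{Boolean cumulants and VNRP}
The Boolean cumulants $\beta_n$ of a unital functional $\varphi$ are defined by writing $\varphi(x_1\cdots x_n)$ as a sum over the partitions of $\{1,\ldots,n\}$ into intervals, where each interval contributes the Boolean cumulant of its entries. For one variable with distribution $\mu$ we write $\beta_n(\mu)$. The series $\eta_\mu(\lambda)=\sum_{n\geq1}\beta_n(\mu)\lambda^n$ satisfies
\begin{equation}\label{eqn:2a}
\int(1-t\lambda)^{-1}d\mu(t)=(1-\eta_\mu(\lambda))^{-1}.
\end{equation}
We will use it in the form
\begin{equation}\label{eqn:2b}
\theta_\mu(\lambda):=\frac{\eta_\mu(\lambda)}{\lambda}=\frac1\lambda-\frac1{G_\mu(1/\lambda)} .
\end{equation}
There is a constant $C$ such that $|\beta_n(\mu)|,|\beta_n(\nu)|\leq C^n$ on all of $\cM$.

A \emph{partition of a word} in $a,b$ will mean a non-crossing partition of its positions in which every block consists of equal letters. That letter is the \emph{colour} of the block. A block $B$ has weight $\beta_{|B|}(\mu)$ or $\beta_{|B|}(\nu)$, according to its colour, and the weight of a partition is the product over its blocks. The \emph{parent} of a block is the innermost block enclosing it, and a block with no parent is \emph{outer}. The partition has the \emph{vertical no-repeat property} (VNRP) if no block has the colour of its parent.

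\begin{proposition}[{\cite[Theorem 1.2]{FMNS2020}}]\label{prop:vnrp}
Let $a,b$ be free in an algebraic noncommutative probability space, and let $x_1,\ldots,x_n\in\{a,b\}$. Then $\beta_n(x_1,\ldots,x_n)$ is the total weight of the partitions of $x_1\cdots x_n$ which have VNRP and a single outer block.
\end{proposition}

No positivity is assumed here, so the proposition applies on all of $\cM$.

\subsection{Variations.}
A tangent vector to $\cM$ is a pair $(\dot\mu,\dot\nu)$ of complex measures of mass $0$. A dot over a function denotes its derivative in this direction, with all other variables kept fixed. Thus the variation of $G_\mu$ is $G_{\dot\mu}$, and (\ref{eqn:2b}) gives
\begin{equation}\label{eqn:2c}
\dot\theta_\mu(\lambda)=G_{\dot\mu}(1/\lambda)\,/\,G_\mu(1/\lambda)^2 .
\end{equation}

Adding a constant to $P$ only translates $z$, so we assume that $P$ has no constant term. Nothing below changes if $\mu$ and $\nu$ live on two different intervals around $0$. We may therefore also translate $a$ and $b$ by small real numbers.

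\section{Equations with $\eta$-series, and their variation}

\subsection{The equations.}

\begin{notation}\label{not:pencil}
Let $P=\sum_w c_w w$ have degree at most $d$. We use $N\times N$ matrices, $N=2^d-1$, indexed by the words of length less than $d$. With $e_{v,w}$ denoting the matrix units, put
\[
Z=1+(z-1)e_{\emptyset,\emptyset},\qquad
X_x=\sum_{|w|<d-1}e_{w,wx}+\sum_{|w|<d}c_{wx}\,e_{w,\emptyset}\quad(x=a,b).
\]
In the geometric expansion of $(Z-X_aa-X_bb)^{-1}$, a path from $\emptyset$ to $\emptyset$ spells a succession of monomials of $P$ and collects a factor $1/z$ at each visit to $\emptyset$. So the $(\emptyset,\emptyset)$ entry of this inverse is $(z-P)^{-1}$.

We measure matrices by their norm after conjugation with $\mathrm{diag}(\delta^{-|w|})$. By taking first $\delta$ small and then $R$ large, we make $X_aZ^{-1}$ and $X_bZ^{-1}$ as small as we wish for $|z|>R$, uniformly for $P$ in a bounded set. All series below then converge on the connected set
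\[
\Omega=\{|z|>R\}\times\cM ,
\]
and all traces which we expand in powers of $1/z$ are holomorphic at $z=\infty$.

Finally, fix factorizations $X_a=U_aV_a$ and $X_b=U_bV_b$ into rectangular matrices. Unless stated otherwise, $U_x=X_x$ and $V_x=1$.
\end{notation}

The next proposition is a matrix version of \cite[Remark 4.8]{FMNS2020}. Such equations are known from \cite[Theorem 6.1]{FMNS2020} and \cite{LeSz2023}, and are a form of the subordination equations of \cite{BeMaSp2017}. We include the proof because we will use the expansion it provides.

\begin{proposition}\label{prop:system}
There are holomorphic matrix functions $\Sigma_a,\Sigma_b$ on $\Omega$ such that
\begin{equation}\label{eqn:3a}
\begin{aligned}
\Sigma_a&=U_a\,\theta_\mu(\Lambda_a)V_a,&\qquad \Lambda_a&:=V_a(Z-\Sigma_b)^{-1}U_a,\\
\Sigma_b&=U_b\,\theta_\nu(\Lambda_b)V_b,&\qquad \Lambda_b&:=V_b(Z-\Sigma_a)^{-1}U_b,
\end{aligned}
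\end{equation}
and $H_P$ is the $(\emptyset,\emptyset)$ entry of $\Gamma:=(Z-\Sigma_a-\Sigma_b)^{-1}$. In the unknowns $\Sigma_aZ^{-1},\Sigma_bZ^{-1}$, the system (\ref{eqn:3a}) is the fixed point equation of a strict contraction near $0$.
\end{proposition}

\begin{proof}
Let $\Sigma_a$ be the sum of $\beta_n(x_1,\ldots,x_n)X_{x_1}Z^{-1}X_{x_2}\cdots Z^{-1}X_{x_n}$ over all words that begin and end with $a$, and define $\Sigma_b$ likewise. By Proposition \ref{prop:vnrp}, all other words have Boolean cumulant $0$. The definition of Boolean cumulants then shows that $\Gamma$ is the entrywise expectation of $(Z-X_aa-X_bb)^{-1}$.

Sort the partitions contributing to $\Sigma_a$ by the size $n$ of the outer block. Between two consecutive elements of that block stands a possibly empty sequence of partitions, each with VNRP and a single outer block of colour $b$. Hence
\[
\Sigma_a=\sum_{n\geq1}\beta_n(\mu)\,X_a\bigl((Z-\Sigma_b)^{-1}X_a\bigr)^{n-1},
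\]
which is the first line of (\ref{eqn:3a}). The second line is symmetric. The contraction property follows from the smallness of $X_aZ^{-1}$ and $X_bZ^{-1}$.
\end{proof}

\begin{remark}\label{rem:diagram}
The same expansion writes $\Tr\Lambda_a^n=\Tr\bigl(X_a(Z-\Sigma_b)^{-1}\bigr)^n$ as a sum over \emph{diagrams}. A diagram consists of:
\begin{itemize}
\item a cyclic succession of $r\geq1$ monomials of $P$;
\item a set $B$ of $n$ letters $a$ in it, one of which is marked as the starting point;
\item a partition with VNRP, with all outer blocks of colour $b$, of each \emph{pocket} of $B$. A pocket is the possibly empty word between two consecutive elements.
\end{itemize}
The weight of the diagram is $z^{-r}$ times the coefficients of the monomials times the weights of the partitions. In particular, the non-zero eigenvalues of $\Lambda_a$ depend neither on $d$ nor on the factorization. They are small, so their reciprocals lie outside $I$. The same holds for $\Lambda_b$.
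\end{remark}

\subsection{The variation of $H_P$.}

\begin{lemma}\label{lem:first}
On $\Omega$ one has
\[
\dot H_P=\partial_z\int\log\det(1-t\Lambda_a)\,d\dot\mu(t)+\partial_z\int\log\det(1-t\Lambda_b)\,d\dot\nu(t).
\]
\end{lemma}

\begin{proof}
We use the matrix analogue of a known expression for the logarithmic potential of a free convolution. Locally on $\Omega$, put
\begin{align*}
\Psi={}&\int\log\det(Z-\Sigma_b-tX_a)\,d\mu(t)+\int\log\det(Z-\Sigma_a-tX_b)\,d\nu(t)\\
&-\log\det(Z-\Sigma_a-\Sigma_b).
\end{align*}
Apply (\ref{eqn:2a}) to the matrix $(Z-\Sigma_b)^{-1}X_a$ and use (\ref{eqn:3a}). This gives
\[
\int(Z-\Sigma_b-tX_a)^{-1}d\mu(t)=\Gamma ,
\]
and similarly for $\nu$. So the partial derivatives of the expression for $\Psi$ in $\Sigma_a$ and $\Sigma_b$ vanish. It follows that $\partial_z\Psi=\Tr(\Gamma e_{\emptyset,\emptyset})=H_P$, and that $\dot\Psi$ is obtained by putting $\dot\mu,\dot\nu$ in the two integrals. Now
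\[
\det(Z-\Sigma_b-tX_a)=\det(Z-\Sigma_b)\det(1-t\Lambda_a),
\]
and the first factor drops out because $\dot\mu$ has mass $0$.
\end{proof}

\subsection{The coupling between eigenvalues.}
Differentiating (\ref{eqn:3a}) gives a linear system for $\dot\Sigma_a,\dot\Sigma_b$, with source terms $Y_a=\dot\theta_\mu(\Lambda_a)$ and $Y_b=\dot\theta_\nu(\Lambda_b)$. By the contraction property, this system is uniquely solvable for arbitrary matrices $Y_a,Y_b$. Hence
\begin{equation}\label{eqn:3b}
\dot\Lambda_a=\cR_a(Y_a,Y_b),\qquad \dot\Lambda_b=\cR_b(Y_a,Y_b),
\end{equation}
with linear maps $\cR_a,\cR_b$ that are holomorphic on $\Omega$.

Put $K_{xy}=V_xZ^{-1}U_y$. If $\nu=\delta_0$, then $\theta_\nu=0$ and $\Sigma_b=0$, so that
\begin{equation}\label{eqn:3c}
\Lambda_a=K_{aa},\qquad \cR_a(Y_a,Y_b)=K_{ab}Y_bK_{ba}.
\end{equation}
The symmetric statement holds if $\mu=\delta_0$.

\begin{definition}
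An \emph{eigenvalue} will mean an eigenvalue of $\Lambda_a$ or of $\Lambda_b$, and it is coloured $a$ or $b$ accordingly. Eigenvalues of different colours are always regarded as distinct. For a simple eigenvalue $\lambda$, let $\Pi_\lambda$ be its spectral projection. If $\lambda$ and $\xi$ are simple and $\lambda$ has colour $x$, their \emph{coupling} is
\[
C(\lambda,\xi)=\Tr\bigl(\Pi_\lambda\,\cR_x(Y_a,Y_b)\bigr),
\]
where $(Y_a,Y_b)$ is $(\Pi_\xi,0)$ or $(0,\Pi_\xi)$, according to the colour of $\xi$.

A simple eigenvalue at a point of $\Omega$ extends holomorphically to a neighbourhood of that point. We call it \emph{moving} if $\partial_z\lambda$ does not vanish identically on this neighbourhood.
\end{definition}

\section{The rank obstruction}

\subsection{Where a formula evaluates the transforms.}
Fix $z_1\in\bC$, and let $\bK$ be the field of meromorphic germs at $z_1$. The variation of a function of $(z,\fm)$, taken at a fixed $\fm$, is a linear map from the tangent space of $\cM$ to $\bK$. Such linear maps form a $\bK$-vector space on which $\partial_z$ acts.

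A \emph{point} is a holomorphic germ $p(z)$ with values outside $I$, together with a colour $a$ or $b$. It defines the linear map $\ev_p=G_{\dot\mu}\circ p$ or $\ev_p=G_{\dot\nu}\circ p$, according to its colour.

\begin{notation}
For a finite set $E$ of points, $\cV(E)$ is the set of linear maps $v$ such that $v,\partial_zv,\partial_z^2v,\ldots$ span a finite-dimensional $\bK$-space modulo the span of all $\partial_z^l\ev_p$ with $p\in E$, $l\geq0$.
\end{notation}

The set $\cV(E)$ is a $\bK$-space, stable under $\partial_z$. It contains every map whose values are constant germs. It also contains $G_{\dot\mu}^{(l)}\circ p$ for each $p\in E$ of colour $a$: either $p$ is constant, or we apply $(1/p')\partial_z$ repeatedly to $\ev_p$. The same goes for colour $b$. Finally, for a finite-dimensional $\bK$-space $W$, the definition gives
\begin{equation}\label{eqn:4a}
\partial_zW\subseteq W+\cV(E)\quad\Longrightarrow\quad W\subseteq\cV(E).
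\end{equation}

\begin{lemma}\label{lem:indep}
Let $p_1,\ldots,p_n$ be distinct non-constant points outside $E$, and let $f_1,\ldots,f_n\in\bK$. If $\sum f_i\ev_{p_i}\in\cV(E)$, then all $f_i$ are $0$.
\end{lemma}

\begin{proof}
There is a relation $L(\sum f_i\ev_{p_i})=\sum_{p\in E}L_p\ev_p$, where $L,L_p$ are differential operators over $\bK$ and $L$ is monic, of order $l$. It holds on a punctured disc which does not depend on the tangent vector. Suppose that $p_1$ has colour $a$. Take $z$ in this disc such that no other point of colour $a$ in the relation has the value $p_1(z)$. With $\dot\mu=\delta_t-\delta_0$ and $\dot\nu=0$, we get an identity between rational functions of $t\in I$. The coefficient of $(p_1(z)-t)^{-l-1}$ gives $f_1(z)p_1'(z)^l=0$. Hence $f_1=0$, and the other cases are the same.
\end{proof}

\begin{definition}
Let $g$ be a family, and let $E$ be a finite list of coloured families in the same variables, with values outside $I$. We say that $E$ \emph{carries} $g$ if
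\[
(\partial_x^\alpha\dot g)(x(z))\in\cV\bigl(\{p(x(z),\fm):p\in E\}\bigr)
\]
for every $\fm$ near $\fm^0$, every holomorphic germ $x(z)$ with values near $x^0$, and every multi-index $\alpha$.

A \emph{$k$-cluster} is a list of the form $E\circ h$. Here $E$ is a list in at most $k$ variables which carries each of its own members, and $h$ is any tuple of families substituted for those variables.
\end{definition}

\begin{lemma}\label{lem:tree}
For every $k$-formula $g$ there is a finite list $E(g)$ with the following properties.

(1) $E(g)$ carries $g$ and each member of $E(g)$.

(2) If $E(g)$ is not empty, its members are the leaves of a binary tree in which the leaves below each internal node form a $k$-cluster.
\end{lemma}

\begin{proof}
We follow the construction of $g$; lists may have repetitions. Coordinates and families independent of $x$ get the empty list.

For (F1), add the member $g$ to $E(g)$, with the appropriate colour. The variation of $G_\mu(g)$ is $G_{\dot\mu}(g)+G_\mu'(g)\dot g$, and differentiating this in $x$ proves (1).

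For (F2), (F5) and (F6), join the lists of the arguments. In the first two cases, (1) follows from the chain rule. For (F6) we have $\dot y'=\Phi_y\dot y+\sum\Phi_{g_i}\dot g_i$. So (\ref{eqn:4a}) applies to the span of the components of $\dot y(x(z))$, and the same equation takes care of the higher derivatives.

For (F3), join $E(g)\circ h$ and the lists $E(h_l)$. If $f$ is $g$ or a member of $E(g)$, the variation of $f\circ h$ is
\begin{equation}\label{eqn:4b}
\dot f\circ h+\sum_l\bigl((\partial_lf)\circ h\bigr)\,\dot h_l .
\end{equation}
Now use (1) for $g$ along the curve $h(x(z),\fm)$.

For (F4), let $y$ be the inverse of $\mathbf g=(g_1,\ldots,g_r)$. Join the lists $E(g_i)$ and substitute $y$ in them. Then (1) follows from $\dot y=-\bigl((\partial_x\mathbf g)^{-1}\dot{\mathbf g}\bigr)\circ y$ and from (\ref{eqn:4b}).

To get (2), join lists two at a time; in (F3), join the $E(h_l)$ first. Each list produced by a join is in at most $k$ variables and carries its own members, so it is a $k$-cluster. Later substitutions take $k$-clusters to $k$-clusters.
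\end{proof}

\subsection{The criterion.}
Call a point of $\Omega$ \emph{regular} if both polynomials $\lambda\det(\lambda-\Lambda_a)$ and $\lambda\det(\lambda-\Lambda_b)$ have there the largest number of distinct roots that they have on $\Omega$. The regular points are the complement of the zero set of a non-zero holomorphic function, so they form a dense connected open set. On this set the eigenvalues are locally holomorphic, and they continue along every path with constant multiplicities $n_\lambda$. Each is either identically zero or nowhere zero.

At a regular point $(z_1,\fm)$, every non-zero eigenvalue defines a point $p_\lambda=1/\lambda$ of the same colour. Since $\dot\mu,\dot\nu$ have mass $0$, Lemma \ref{lem:first} becomes
\begin{equation}\label{eqn:4c}
\dot H_P=\sum_{\lambda\neq0}n_\lambda\,(\partial_zp_\lambda)\,\ev_{p_\lambda}.
\end{equation}

The matrix $\dot\theta_\mu(\Lambda_a)$ is a linear combination of values and derivatives of $\dot\theta_\mu$ at the eigenvalues of $\Lambda_a$. A simple eigenvalue $\xi$ contributes $\dot\theta_\mu(\xi)\Pi_\xi$, and the Taylor coefficients of $\dot\theta_\mu$ at $0$ do not depend on $z$. Let $T'$ be a set of simple non-zero eigenvalues. For every simple eigenvalue $\lambda$, formulas (\ref{eqn:2c}) and (\ref{eqn:3b}) give
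\begin{equation}\label{eqn:4d}
\dot\lambda\equiv\sum_{\xi\in T'}\frac{C(\lambda,\xi)}{G(p_\xi)^2}\,\ev_{p_\xi}
\quad\mbox{modulo }\cV\bigl(\{p_\xi:\xi\neq0,\ \xi\notin T'\}\bigr).
\end{equation}
Here $G$ is $G_\mu$ or $G_\nu$, according to the colour of $\xi$.

\begin{lemma}\label{lem:moving}
Let $\lambda,\xi$ be simple eigenvalues. If $\xi$ is moving and $C(\lambda,\xi)\not\equiv0$, then $\lambda$ is moving.
\end{lemma}

\begin{proof}
Otherwise $\dot\lambda$ does not depend on $z$, so it lies in $\cV(\emptyset)$. Go to a nearby regular point where $\partial_z\xi$ and $C(\lambda,\xi)$ are non-zero. There (\ref{eqn:4d}), with $T'=\{\xi\}$, contradicts Lemma \ref{lem:indep}.
\end{proof}

Let $T$ be a set of moving simple eigenvalues at some point of $\Omega$. For $S\subseteq T$, let $M_S$ be the matrix whose rows are
\[
\bigl(\,\partial_z\lambda\ ;\ \ C(\lambda,\xi),\ \xi\in T\setminus S\,\bigr),\qquad\lambda\in S .
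\]
By $\rank M_S$ we mean its largest rank near the given point.

\begin{proposition}\label{prop:criterion}
If $\cx(P)\leq k$, then for every integer $n$ with $1\leq n<|T|$ there is a set $S\subseteq T$ such that $n<|S|\leq2n$ and $\rank M_S\leq k$.
\end{proposition}

\begin{proof}
Let $H_P$ be a $k$-formula at $(z_0,\fm^0)\in\Omega$, and let $E=E(H_P)$. Continue $T$ through regular points to a small connected open set $O$, close enough to $(z_0,\fm^0)$ for Lemma \ref{lem:tree} to apply there. Continuation preserves the ranks and the property of being moving.

Choose $(z_1,\fm)\in O$ outside finitely many proper analytic subsets, so that the following hold. All $\partial_z\lambda$ with $\lambda\in T$ are non-zero at $(z_1,\fm)$, and every $M_S$ attains its rank there. Moreover, if a member of $E$ agrees with some $p_\lambda$ at $(z_1,\fm)$, then the two agree on all of $O$. We take variations at this $\fm$.

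We have $\dot H_P\in\cV(E)$. By (\ref{eqn:4c}) and Lemma \ref{lem:indep}, each $p_\lambda$ with $\lambda\in T$ occurs in $E$. To every node of the tree of $E$, attach the set of those $\lambda\in T$ for which $p_\lambda$ occurs below the node. The root gets $T$, a leaf gets at most one element, and an internal node gets the union of the sets of its two children. Take a lowest node whose set $S$ has more than $n$ elements. Then $|S|\leq2n$, and the leaves below this node form a $k$-cluster $E'$.

For $\lambda\in S$ we can thus write $p_\lambda=q_\lambda\circ h$, with one tuple $h$ of length at most $k$. By the chain rule and (\ref{eqn:4b}),
\[
(\partial_zp_\lambda,\ \dot p_\lambda)\equiv\sum_l\bigl((\partial_lq_\lambda)\circ h\bigr)\,(\partial_zh_l,\ \dot h_l),
\]
where second components are taken modulo $\cV(E')$. Hence for any $k+1$ elements of $S$ there are $f_\lambda\in\bK$, not all zero, such that
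\[
\sum f_\lambda\,\partial_z\lambda=0,\qquad\sum f_\lambda\,\dot\lambda\in\cV(E').
\]
Apply (\ref{eqn:4d}) with $T'=T\setminus S$. No $p_\xi$ with $\xi\in T'$ occurs in $E'$, so Lemma \ref{lem:indep} gives $\sum f_\lambda C(\lambda,\xi)=0$ for every $\xi\in T'$. Thus any $k+1$ rows of $M_S$ are linearly dependent.
\end{proof}

\section{Quadratic polynomials, and the proofs of Theorems \ref{thm:A} and \ref{thm:B}}

In this section $d=2$ and
\[
P=c_{aa}a^2+c_{bb}b^2+\gamma\,ab+\bar\gamma\,ba+c_aa+c_bb,
\]
with $c_{aa},c_{bb},c_a,c_b$ real. Let $e_\emptyset,e_a,e_b$ be the standard column vectors. For $x=a,b$ we choose
\[
U_x=[\,e_\emptyset,\ c_xe_\emptyset+c_{ax}e_a+c_{bx}e_b\,],\qquad V_x=[\,e_x,\ e_\emptyset\,]^{T}.
\]
Then $\Lambda_a,\Lambda_b$ are $2\times2$ matrices. With $u=1/z$,
\begin{equation}\label{eqn:5a}
K_{xy}=\begin{bmatrix}0&c_{xy}\\ u&c_yu\end{bmatrix},\qquad c_{ab}=\gamma,\quad c_{ba}=\bar\gamma .
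\end{equation}

\subsection{Proof of Theorem \ref{thm:B}.}
For a non-constant polynomial $f$ and large $z$, partial fractions give
\[
G_{f(a)}(z)=\sum_{f(s)=z}G_\mu(s)/f'(s).
\]
Together with (\ref{eqn:11a}), this provides $1$-formulas for $f(a)+g(b)$ and $f(a+\tau b)$. The cumulant series $R_\mu(w)=wG_\mu^{\inv}(w)-1$ satisfies $2R^E_\mu(w)=R_\mu(\sqrt w)+R_\mu(-\sqrt w)$. So (\ref{eqn:11b}) provides a $1$-formula for the commutator.

Suppose now that $P$ has none of the three forms. Then $\gamma\neq0$, and the function $P(s,t)$ of two real numbers is not constant. By Proposition \ref{prop:criterion} with $n=1$, it suffices to find a set $T$, with $|T|\geq2$, such that $\rank M_S=2$ for every two-element subset $S$. By symmetry there are two cases.

\medskip
\emph{Case 1: $P(s,t)$ depends on both variables.}
After a translation we have $c_a\neq0$ and $c_b\neq0$. We work at $\fm=(\delta_0,\delta_0)$, where $\Lambda_a=K_{aa}$ and $\Lambda_b=K_{bb}$. Their eigenvalues $\lambda_1,\lambda_2$ and $\xi_1,\xi_2$ are the roots of
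\[
\lambda^2=u(c_a\lambda+c_{aa}),\qquad\xi^2=u(c_b\xi+c_{bb}).
\]
They are simple for small $u\neq0$. Let $T$ consist of all four, and put $\Delta_i=\lambda_i-\lambda_{3-i}$ and $\Delta'_j=\xi_j-\xi_{3-j}$. Then
\[
\partial_z\lambda_i=-\frac{u\lambda_i^2}{\Delta_i},\qquad
\Pi_{\lambda_i}=\frac1{u\Delta_i}\begin{bmatrix}\lambda_i-c_au\\ u\end{bmatrix}\begin{bmatrix}u&\lambda_i\end{bmatrix},
\]
and similarly for $\xi_j$. By (\ref{eqn:3c}), eigenvalues of the same colour have coupling $0$. By (\ref{eqn:3c}) and (\ref{eqn:5a}),
\[
C(\lambda_i,\xi_j)=C(\xi_j,\lambda_i)=\frac{N_{ij}}{\Delta_i\Delta'_j},\qquad
N_{ij}=(\lambda_i\xi_j+\gamma u)(\lambda_i\xi_j+\bar\gamma u).
\]

No $N_{ij}$ vanishes identically in $u$. Otherwise $\lambda_i\xi_j\equiv-\gamma'u$, where $\gamma'$ is $\gamma$ or $\bar\gamma$. Then $s=1/\lambda_i$ and $t=1/\xi_j$ satisfy $z=c_{aa}s^2+c_as=c_{bb}t^2+c_bt=-\gamma'st$. So the two linear equations
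\[
c_{aa}s+\gamma't+c_a=0,\qquad\gamma's+c_{bb}t+c_b=0
\]
have infinitely many common solutions, and they are proportional. The ratio is the real number $\tau=c_b/c_a$. This gives $P=c_{aa}(a+\tau b)^2+c_a(a+\tau b)$, which was excluded.

Each colour has a non-zero eigenvalue, and that eigenvalue is moving by the formula for $\partial_z\lambda_i$. By Lemma \ref{lem:moving}, all four eigenvalues are moving.

For $S=\{\lambda_i,\xi_j\}$, the two coupling columns of $M_S$ have determinant equal to a non-zero multiple of $N_{i,3-j}N_{3-i,j}$. So $\rank M_S=2$. For $S=\{\lambda_1,\lambda_2\}$, the first column and the column of $\xi_j$ have determinant equal to a non-zero multiple of
\[
\lambda_1^2N_{2j}-\lambda_2^2N_{1j}
=u^2\Delta_1\bigl(|\gamma|^2c_au-2c_{aa}(\mathrm{Re}\,\gamma)\,\xi_j\bigr).
\]
This cannot vanish for both $j$, because $\xi_1\neq\xi_2$ and $\gamma c_a\neq0$. So again $\rank M_S=2$. The set $\{\xi_1,\xi_2\}$ is handled symmetrically.

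\medskip
\emph{Case 2: $P(s,t)$ depends only on $t$.}
Now $c_{aa}=c_a=\mathrm{Re}\,\gamma=0$, and after a translation $c_b\neq0$. Take $\nu=\delta_0$, and let $\mu$ be a probability measure with mean $0$ and variance $v>0$. Take a small real $u\neq0$ with $c_{bb}u\geq0$. We call the resulting point of $\Omega$ the base point.

At the base point $\Lambda_a=K_{aa}$ has square $0$, so $\theta_\mu(\Lambda_a)=vK_{aa}$. Hence
\[
\Lambda_b=K_{bb}+vK_{ba}K_{aa}K_{ab}=\begin{bmatrix}0&c_{bb}+v|\gamma|^2u\\ u&c_bu\end{bmatrix}.
\]
The eigenvalues $\xi_1,\xi_2$ of this matrix are real and distinct. With $\Delta_j'=\xi_j-\xi_{3-j}$ we have $\partial_u\xi_j=y_j/\Delta'_j$, where
\[
y_j=c_b\xi_j+c_{bb}+2v|\gamma|^2u=\bigl(\xi_j^2+v|\gamma|^2u^2\bigr)/u .
\]
So $y_1$, $y_2$ and $y_1-y_2$ are all non-zero.

At the base point, the source $(K_{aa},0)$ has the same effect as changing $v$. Thus $\cR_b(K_{aa},0)=K_{ba}K_{aa}K_{ab}$. Together with (\ref{eqn:3c}), this gives
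\begin{equation}\label{eqn:5b}
\Tr\bigl(K_{aa}\,\cR_a(0,\Pi_{\xi_j})\bigr)=\Tr\bigl(\Pi_{\xi_j}\cR_b(K_{aa},0)\bigr)=\frac{|\gamma|^2u^2}{\Delta'_j}=:h_j .
\end{equation}
The discriminant $2\Tr\Lambda_a^2-(\Tr\Lambda_a)^2$ therefore has the variation $4\sum_jh_j\dot\theta_\nu(\xi_j)$, which is not identically zero. So there are points arbitrarily close to the base point where $\Lambda_a$ has distinct eigenvalues $\lambda,\lambda^*$. At such a point take $T=\{\lambda,\xi_1,\xi_2\}$.

As we approach the base point, $(\lambda-\lambda^*)\Pi_\lambda=\Lambda_a-\lambda^*$ tends to $K_{aa}$. Multiply the row and the column of $\lambda$ by $\lambda-\lambda^*$, and use $\partial_u$ in place of $\partial_z$. This does not change ranks. The derivative entry in the row of $\lambda$ then tends to $\Tr(K_{aa}\partial_uK_{aa})=0$. By (\ref{eqn:5b}), both couplings between $\lambda$ and $\xi_j$ tend to $h_j$. The determinants of the three $2\times2$ matrices $M_S$ therefore tend, up to sign, to
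\[
\frac{|\gamma|^2u^2}{\Delta'_1\Delta'_2}\,y_1,\qquad
\frac{|\gamma|^2u^2}{\Delta'_1\Delta'_2}\,y_2,\qquad
\frac{|\gamma|^2u^2}{\Delta'_1\Delta'_2}\,(y_1-y_2).
\]
Close to the base point, all three determinants are non-zero. The $\xi_j$ are moving since $y_j\neq0$, and $\lambda$ is moving by Lemma \ref{lem:moving}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:A}.}
Theorem \ref{thm:B} gives $\cx(ab+ba)\geq2$. We construct a $2$-formula near any pair of probability measures with non-zero means and variances.

Let $P=ab+ba$, and write $\theta_\nu(\Lambda_b)=[t_{ij}]$. From (\ref{eqn:3a}) one computes
\[
\Lambda_a=\begin{bmatrix}r_at_{22}&t_{21}+r_at_{11}t_{22}\\ r_a&r_at_{11}\end{bmatrix},\qquad r_a=\frac1{z-t_{12}},
\]
and symmetrically for $\Lambda_b$. The fixed point iteration thus preserves equality of the two diagonal entries. So $\Lambda_a$ has equal diagonal entries $x_a$. Let $q_a$ be its upper right entry, and let $D_a=\det\Lambda_a$.

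We have $\theta_\mu(\Lambda_a)=A_a+B_a(\Lambda_a-x_a)$, where $A_a$ is the mean and $B_a$ is the divided difference of $\theta_\mu$ at the two numbers $x_a\pm\sqrt{x_a^2-D_a}$. Both are holomorphic functions of $(x_a,D_a)$ near $(0,0)$, where they take the values $\beta_1(\mu)$ and $\beta_2(\mu)$. Both are $2$-formulas wherever $D_a\neq0$ and $D_a\neq x_a^2$. With the same notation for $b$, the system reads
\[
x_a=r_aA_b,\qquad q_a=B_br_b+r_aA_b^2,\qquad 1/r_a=z-B_bq_b ,
\]
together with the three equations obtained by exchanging $a$ and $b$.

It follows that $D_a=-B_br_ar_b$. Hence
\[
W:=-B_aD_a=-B_bD_b=B_aB_br_ar_b .
\]
Put $F_a=1+(B_a-A_a^2)D_a$, and define $F_b$ likewise. The third equation becomes $z=F_a/r_a+W/r_a+W/r_b$. Comparing it with its mirror image gives $r_a/F_a=r_b/F_b=:\rho$. Therefore
\[
J:=x_aA_a/F_a=x_bA_b/F_b=\rho A_aA_b .
\]

The map $(x_a,D_a)\mapsto(x_aA_a/F_a,\,-B_aD_a)$ has the invertible linear part $(\beta_1(\mu)x_a,-\beta_2(\mu)D_a)$ at the origin. Invert it, and do the same for $b$. This expresses $x,D,A,B,F$ of both colours, and also $\rho=J/(A_aA_b)$, as functions of $(J,W)$. Two equations remain:
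\begin{equation}\label{eqn:5c}
\frac{\rho}{1+W/F_a+W/F_b}=\frac1z,\qquad W-\rho^2B_aB_bF_aF_b=0 .
\end{equation}
Their left-hand sides define a map of $(J,W)$ which is again invertible at the origin. One more inversion gives $J,W$ as functions of $z$. From these we get $r_a,r_b,q_a,q_b$, then $\Sigma_a,\Sigma_b$, and finally $H_P$.

As $z\to\infty$ we have $z^2D_a\to-\beta_2(\nu)\neq0$ and $z^2(x_a^2-D_a)\to\int t^2d\nu\neq0$, and similarly for $b$. So at every large $z_0$ all these steps are operations on $2$-formulas. \hfill$\square$

\section{Polynomials of higher degree, and the proof of Theorem \ref{thm:C}}

\subsection{The upper bound.}
By Remark \ref{rem:formula}(2) there are regular points $(z_0,\fm^0)$ with $z_0$ arbitrarily large and $\fm^0$ a pair of probability measures. Near such a point, (\ref{eqn:3a}) is a system in $2N^2$ unknowns with invertible Jacobian. We only have to express the matrix functions $\theta_\mu(\Lambda_a)$ and $\theta_\nu(\Lambda_b)$ through finitely many scalar evaluations.

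Let $\Lambda$ be a matrix close to $\Lambda_a(z_0,\fm^0)$. For each non-zero eigenvalue $\lambda$ of the latter matrix, let $\bar\lambda$ be the mean of the $n_\lambda$ nearby eigenvalues of $\Lambda$. For $\lambda=0$ put $\bar\lambda=0$. These nodes are holomorphic in $\Lambda$. Put $\omega(x)=\prod_\lambda(x-\bar\lambda)^{n_\lambda}$, and let $h$ be the Hermite interpolation polynomial of $\theta_\mu$ at the zeros of $\omega^2$. The entries of $h(\Lambda)$ are formulas in the entries of $\Lambda$; the Taylor coefficients at the node $0$ enter as constants.

The difference $\theta_\mu(\Lambda)-h(\Lambda)$ is divisible by $\omega(\Lambda)^2$. On the true solution, $\omega(\Lambda)=0$ by regularity and the Cayley--Hamilton theorem. So replacing $\theta_\mu(\Lambda)$ by $h(\Lambda)$, and doing the same for $\nu$, changes neither that solution nor the Jacobian there. One application of (F4), in $2N^2+1\leq2^{2d+1}$ variables, now produces $\Sigma_a,\Sigma_b$ and hence $H_P$. This proves (1).

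\subsection{A polynomial with many coupled eigenvalues.}
Let $d\geq12$, and put $\ell=\lfloor d/4\rfloor-2$ and $M=2^\ell$. A \emph{syllable} of a word is a maximal run of equal letters. Let $w_1,\ldots,w_M$ be the words which begin with $b$ and have $\ell$ syllables, each of length $1$ or $2$. Let $v_1,\ldots,v_M$ be the same words with $a$ and $b$ exchanged. For any of these words $w$, form $\bar w$ by reversing the order of the syllables and changing each length $e$ to $3-e$. Then $\bar w$ is the inverse of $w$ in the group $\bZ_3*\bZ_3=\langle a,b\mid a^3,b^3\rangle$. Put
\[
P_0=\sum_{i=1}^M i^5\bigl(\bar w_ia^5w_i+\bar v_ib^5v_i\bigr)
+\sum_{i,j=1}^M\Bigl(\frac1{i+j}\,\bar w_ia^4b^4v_j+\bar v_jb^4a^4w_i\Bigr).
\]
This polynomial has degree at most $4\ell+8\leq d$. It need not be selfadjoint, and Sections 3 and 4 did not require that.

\begin{proposition}\label{prop:big}
For $P_0$ there is an $\fm\in\cM$ with the following property. For all large $z>0$, the matrices $\Lambda_a,\Lambda_b$ have non-zero simple eigenvalues $\lambda_1,\ldots,\lambda_M$ and $\xi_1,\ldots,\xi_M$, non-constant in $z$, such that all minors of $[C(\lambda_i,\xi_j)]$ and of $[C(\xi_j,\lambda_i)]$ are non-zero.
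\end{proposition}

\begin{proof}
Let $L=d(d+N)$. Choose $\mu=\nu$ with $\beta_3=\rho>0$ and $\beta_n=0$ for all other $n\leq L$. For small $\rho$, the required $L$ moments are close to those of $\delta_0$. So they are the moments of a signed measure on $I$ which is close to $\delta_0$ in norm. Put $\ee=(\rho^\ell/z)^{1/5}$, and let $z\to+\infty$.

We use the diagrams of Remark \ref{rem:diagram}. A diagram with a block of size greater than $L$ has more than $d+N$ monomials, and is negligible in all the limits below. So we may assume that every block which carries a weight is a triple.

A word which has a non-crossing partition into one-coloured triples is trivial in $\bZ_3*\bZ_3$, as one sees by removing interval blocks one at a time. We draw two consequences.

(i) A non-empty product of consecutive whole syllables of a monomial of $P_0$ has no such partition, since no syllable has length divisible by $3$.

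(ii) The word $w_i\bar w_{i'}$ has no such partition unless $i=i'$. For $i=i'$ it has exactly one, because at each stage only the middle triple can be removed. This partition has VNRP, outer colour $b$ and weight $\rho^\ell$. The same holds for $v_j\bar v_{j'}$, with outer colour $a$.

\medskip
\emph{Step 1: the eigenvalues.}
Consider a diagram for $\Tr\Lambda_a^n$, with $n\leq N$ and $r$ monomials. A non-empty pocket of $B$ begins and ends with $b$. By (i), it cannot lie inside one monomial. So $B$ meets each monomial in at most one syllable, and $n\leq5r$. Equality forces every monomial to be of the form $\bar w_ia^5w_i$, with $a^5$ in $B$. By (ii) the index $i$ is the same throughout, and there are $5$ choices of starting point. Hence
\[
\Tr(\Lambda_a/\ee)^n\longrightarrow\sum_{i=1}^M\ \sum_{x^5=i^5}x^n\qquad(1\leq n\leq N).
\]
Therefore $5M$ eigenvalues of $\Lambda_a/\ee$ converge to the distinct numbers $x$ in this sum, and the others converge to $0$. The same holds for $\Lambda_b$. Let $\lambda_i$ and $\xi_j$ be the eigenvalues with $\lambda_i/\ee\to i$ and $\xi_j/\ee\to j$. They are simple, non-zero and non-constant.

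\medskip
\emph{Step 2: a mixed derivative.}
For $d<n,n'\leq d+N$, put
\[
Q_{n,n'}=\Tr\bigl(\Lambda_a^{n-1}\,\cR_a(0,\Lambda_b^{n'-1})\bigr)
=\frac1n\,\frac{\partial}{\partial\beta_{n'}(\nu)}\Tr\Lambda_a^n ,
\]
where the Boolean cumulants in (\ref{eqn:3a}) are treated as independent parameters. This is a sum over diagrams with one distinguished block $B'$, of colour $b$ and size $n'$, which carries no weight. The factor $1/n$ cancels the choice of the starting point.

Neither $B$ nor $B'$ fits inside one monomial. So, as in Step 1, each of them meets every monomial in at most one syllable. A monomial meeting only one of them contains at most $5$ letters of $B\cup B'$. A monomial meeting both contains at most $8$, and it contains $8$ only if these form its factor $a^4b^4$ or $b^4a^4$. Since $B'$ lies in one pocket of $B$, at most two monomials meet both. Hence $n+n'\leq5r+6$.

Suppose that equality holds. By (ii), the cyclic succession is
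\[
\bar v_jb^4a^4w_i,\quad(\bar w_ia^5w_i)^{s},\quad\bar w_ia^4b^4v_j,\quad(\bar v_jb^5v_j)^{s'}
\]
for some $i,j$, with $n=8+5s$ and $n'=8+5s'$. There is exactly one such diagram for each pair $(i,j)$. Its weight is $\ee^{n+n'-6}\,i^{5s}j^{5s'}/(i+j)$. Consequently, for all $n,n'$ in the stated range,
\begin{equation}\label{eqn:6a}
\ee^{6-n-n'}Q_{n,n'}\longrightarrow\frac1{25}\sum_{i,j}\frac1{i+j}\sum_{x^5=i^5}\ \sum_{y^5=j^5}x^{n-8}y^{n'-8}.
\end{equation}

\medskip
\emph{Step 3: the couplings.}
Let $\chi$ be the characteristic polynomial of $\Lambda_a/\ee$, and let $x_i=\lambda_i/\ee$. Then $\Pi_{\lambda_i}=f_i(\Lambda_a/\ee)$, where
\[
f_i(x)=\Bigl(\frac{x}{x_i}\Bigr)^{d}\frac{\chi(x)}{(x-x_i)\chi'(x_i)} .
\]
This polynomial is a combination of the powers $x^{n-1}$ with $d<n\leq d+N$. By Step 1 its coefficients converge. The limit polynomial equals $1$ at $i$ and vanishes at every other limit of eigenvalues. Do the same for $\Pi_{\xi_j}$, and apply (\ref{eqn:6a}) term by term. We get
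\[
\ee^4\,C(\lambda_i,\xi_j)\longrightarrow\frac1{25\,i^7j^7\,(i+j)} .
\]
The same diagrams give the same limit for $\ee^4C(\xi_j,\lambda_i)$. All minors of the Cauchy matrix $[1/(i+j)]$ are non-zero, which finishes the proof.
\end{proof}

\subsection{The lower bound.}
Let $d\geq12$. Suppose first that, at some point of $\Omega$, a polynomial $P$ has a set $T$ of $M$ moving simple eigenvalues of each colour, such that all minors of the two matrices of couplings between the colours are non-zero.

Proposition \ref{prop:criterion}, with $n=\lceil2M/3\rceil-1$, gives a set $S$ with $\rank M_S\leq\cx(P)$ such that both $S$ and $T\setminus S$ have at least $2M/3$ elements. Let $S$ contain $s$ eigenvalues of colour $a$ and $s'$ of colour $b$. Then $M_S$ has submatrices of ranks $\min(s,M-s')$ and $\min(s',M-s)$. These two numbers add up to $\min(|S|,2M-|S|)$, which is at least $2M/3$. Therefore
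\[
\cx(P)\geq M/3=2^{\lfloor d/4\rfloor}/12 .
\]

We now show that almost every selfadjoint $P$ has such a set $T$. Let $\mathcal U$ be a ball centred at $0$, and containing $P_0$, in the complex space of polynomials of degree at most $d$ without constant term. Choose $R$ in Notation \ref{not:pencil} uniformly on $\mathcal U$. Fix $(z,\fm)\in\Omega$ as in Proposition \ref{prop:big}, with all $\partial_z\lambda_i$ and $\partial_z\xi_j$ non-zero, and let $P$ vary.

Outside a proper analytic subset of $\mathcal U$, the eigenvalues continue along every path with constant multiplicities. The complement of this subset is connected. Let $F$ be the product of the derivatives $\partial_z\lambda_i,\partial_z\xi_j$ and of all the minors in question. It is non-zero near $P_0$, so none of its continuations vanishes identically. Hence a set $T$ as above exists for every $P\in\mathcal U$ outside a countable union of zero sets of non-zero holomorphic functions. The selfadjoint polynomials are a real form of the complex space, so they meet each of these zero sets in a null set. Letting the radius of $\mathcal U$ tend to infinity proves the exponential bound for $d\geq12$. For $d<12$ that bound is trivial.

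It remains to show that $\cx(P)\geq2$ almost everywhere, for every $d\geq2$. Take $P_1=a^2+b^2+2(ab+ba)+a+b$. Case 1 of Section 5.1 gives four non-zero moving simple eigenvalues for $P_1$, with $\rank M_S=2$ for every pair $S$. By Remark \ref{rem:diagram} these eigenvalues are unchanged when we use the matrices for degree $d$. By (\ref{eqn:4d}) and Lemma \ref{lem:indep}, so are their couplings. Repeat the preceding argument starting from $P_1$, with one non-zero $2\times2$ minor of each $M_S$ included in $F$. Proposition \ref{prop:criterion}, with $n=1$, completes the proof of (2). \hfill$\square$

\end{document}
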